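\documentclass{amsart}
\usepackage{amssymb}
\usepackage{latexsym}

\newtheorem{teor}{Theorem}[section]
\newtheorem{cor}[teor]{Corollary}
\newtheorem{lema}[teor]{Lemma}
\newtheorem{prop}[teor]{Proposition}
\newtheorem{defn}[teor]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[teor]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\GQ}{G_{\Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\gN}{\mathfrak{N}}
\newcommand{\gD}{\mathfrak{D}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title[Quaternion algebras acting on modular abelian varieties]{A short proof of Rotger's criteria for quaternion algebras acting on modular abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

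\subjclass{11G10, 11G18}
\keywords{Abelian variety, quaternion algebra, Galois representation}

\begin{abstract}
Rotger found necessary conditions for a maximal order in a quaternion algebra over a totally real field to be the ring of geometric endomorphisms of a modular abelian variety over $\Q$. We give a short proof of his theorem, which needs neither class field theory nor the classification of endomorphism algebras over finite fields.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $A/\Q$ be an abelian variety of dimension $g$ such that $R=\End_\Q(A)$ is an order in a number field $E$ of degree $g$. Such varieties are known to be modular, and a conjecture attributed to Coleman allows them only finitely many endomorphism rings in each dimension (cf.\,\cite{BFGR}).

We are concerned with the case where $\cO=\End_{\bar\Q}(A)$ is an order in a totally indefinite division quaternion algebra $B$ whose centre $F\subset E$ is totally real of degree $g/2$. If $K$ is the smallest field of definition of the elements of $\cO$, the triplet $(\cO,R,K)$ is called {\em modular}. We denote by $\gD$ the product of the primes of $F$ that ramify in $B$, by $\cO_\gD$ a maximal order of $B$, by $R_M$ the ring of integers of a number field $M$, and by $\zeta_n$ a root of unity of order $n$.

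\begin{defn}\label{Nl}
Let $\ell$ be a prime number. A prime ideal of $F$ belongs to the finite set $\mathcal N_\ell$ if it divides $\ell$ or a non-zero element of the form
\begin{equation}\label{six}
a^2-s\ell\quad (s=0,1,2,3,4)\qquad\text{or}\qquad a^4-4a^2\ell+\ell^2,
\end{equation}
where $a\in R_F$ and all conjugates of $a$ lie in $[-2\sqrt\ell,2\sqrt\ell]$.
\end{defn}

The purpose of this note is to give a simpler proof of the following result, which is \cite[Theorem 1.2]{Ro}.

\begin{teor}[Rotger]\label{main}
Suppose that $(\cO_\gD,R_{F(\sqrt m)},K)$ is a modular triplet, with $K$ imaginary quadratic and $m\in R_F$ square-free and totally positive.
\begin{enumerate}
\item[(i)] There are integral ideals $\mathfrak m_0$ and $\mathfrak m\mid\gD$ with $mR_F=\mathfrak m_0^2\,\mathfrak m$. When $F$ has class number one, $\mathfrak m_0=(1)$.
\item[(ii)] If a prime $\gN$ divides $\gD$ but not $2m$, then its residue characteristic $N$ is congruent to $3$ modulo $4$.
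\item[(iii)] Suppose that $\gD\nmid 2m$ and that $F$ contains $\Q(\zeta_n+\zeta_n^{-1})$ only for $n=1,2,3,4,6$. Let $\ell$ be a prime, not inert in $K$, such that none of $\sqrt\ell$, $\sqrt{2\ell}$, $\sqrt{3\ell}$, $\sqrt{(2\pm\sqrt3)\ell}$ lies in $F$. Then at least one of the following holds:
\begin{itemize}
\item every prime dividing $\gD/(\gD,2m)$ belongs to $\mathcal N_\ell$;
\item $(\frac{-\ell}{\wp})\ne1$ for every prime $\wp\mid\gD$.
\end{itemize}
\end{enumerate}
\end{teor}

We take $(\frac{-\ell}{\wp})\ne 1$ to mean that $\wp$ does not split in $F(\sqrt{-\ell})$. For $\wp\mid\ell$, where the quadratic residue symbol simply vanishes, this is the stronger reading.

To give a numerical example, let $F=\Q$, so that $\mathcal N_5=\{2,3,5,7,11,13,19,37\}$. Suppose that $(\cO_{3N},\Z[\sqrt3],K)$ is modular, with $N>3$ prime and $5$ not inert in $K$. Since $(\frac{-5}{3})=1$, the theorem forces $N=7$, $11$ or $19$.

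Part (i) is Corollary \ref{m}, part (ii) is Corollary \ref{N}, and part (iii) is proved in Section \ref{last}. As far as we know, the only earlier proof is that of \cite{Ro}. It studies a character $\alpha$ of $\GQ$ with values in a finite field of characteristic $N$, following Mazur \cite{Ma} and Jordan \cite{Jo}. The same character has since been applied to rational points on Shimura curves and varieties in \cite{RdV}, \cite{Ar} and \cite{Mat}. We keep this strategy, but replace its main steps as follows.

\begin{itemize}
\item In \cite{Ro}, inertia away from $N$ is bounded through Milne's classification \cite{Mi} of the centralizer of $B$ in positive characteristic. Frobenius is handled separately, through Ribet's theory of inner twists and Tate's description of endomorphism algebras over finite fields. Here one application of the Cayley--Hamilton identity (Lemma \ref{trace}) serves for both.
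\item In \cite{Ro}, $\alpha$ is constructed from a canonical torsion subgroup, using the ideal theory of $\cO$ and optimal embeddings. Here it is an entry of a matrix whose integrality is forced by its determinant (Lemma \ref{matrix}). No lattice or order is involved.
\item In \cite{Ro}, a power of $\alpha$ is evaluated on Frobenius elements with the local and global reciprocity maps and congruences between exponents. Here we divide $\alpha^2$ by the cyclotomic character. The twelfth power of the quotient is unramified at every prime, so it is trivial by Minkowski's theorem (Proposition \ref{twelve}).
\end{itemize}

Several ingredients are borrowed. The proof of (i) is Rotger's. So are the source of (ii), namely that $\alpha$ maps inertia at $N$ into $\F_N^*$, and the dimension count in Lemma \ref{split} at primes not above $\ell$. Removing the ramification of an isogeny character with a cyclotomic twist is a device of \cite{Ma}. The rationality of traces is classical; what matters here is that it suffices to control inertia. No result of \cite{Ro} is assumed. From the theory of abelian varieties we use only the standard facts on Tate modules and reduction which are stated in Section \ref{QM}.

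\section{Quaternion multiplication and its reductions}\label{QM}

Let $A$ realize a modular triplet $(\cO,R,K)$ in which $K$ is quadratic and $E=F(\omega)$, with $\omega^2=m\in R_F$ totally positive. Let $\psi:\GQ\to\{\pm1\}$ be the character with kernel $G_K$. Choose $j\in B^*$ with $j\omega=-\omega j$. Then $j^2\in F^*$ and $B=E\oplus Ej$.

The generator $c$ of $\Gal(K/\Q)$ acts on $B$ with fixed ring $E$. It preserves the line $Ej$ of elements which anticommute with $\omega$, and on this line it is an $E$-linear involution other than the identity. Hence
\begin{equation}\label{sign}
j^\sigma=\psi(\sigma)\,j\qquad\text{for all }\sigma\in\GQ.
\end{equation}

\begin{cor}\label{m}
If $\cO$ is maximal and $m$ is square-free, then Theorem \ref{main} {\rm (i)} holds.
\end{cor}

{\em Proof.} By \eqref{sign}, $c$ acts as conjugation by $\omega$, so $\omega$ normalizes $\cO$. For a prime $\wp\nmid\gD$ we have $\cO_\wp\simeq \mathrm M_2(R_{F,\wp})$, whose normalizer is $F_\wp^*\GL_2(R_{F,\wp})$. Thus $m=\omega^2$ has even valuation at $\wp$, and we take for $\mathfrak m$ the product of the primes where $m$ has odd valuation. If $\mathfrak m_0$ is principal, the square of a generator divides $m$, so that generator is a unit. $\Box$

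\medskip

From now on $\cO$ need not be maximal. Since $\dim_\Q B=2g$, the space $H_1(A(\C),\Q)$ is a line over $B$. For every prime $p$, the rational Tate module $V_p$ of $A$ is therefore free of rank $1$ over $B\otimes\Q_p$ and of rank $2$ over $E\otimes\Q_p$. This gives a representation $r_p:\GQ\to\GL_2(E\otimes\Q_p)$, and
\begin{equation}\label{det}
\det r_p=\chi_p,\quad\text{the $p$-adic cyclotomic character.}
\end{equation}
Indeed, the Rosati involution of a polarization over $\Q$ preserves $E$, and by positivity it is trivial on this totally real field. So the Weil pairing is the trace of a perfect alternating $E\otimes\Q_p$-bilinear form, which $\GQ$ multiplies by $\chi_p$.

Let $v$ be a finite place of $K$, with residue field $\F_v$ and inertia group $I_v\subset G_K$. The variety $A$ has potential good reduction at $v$ \cite[Theorem 3]{Ri}. Indeed, the character group of the toric part of a semistable reduction spans a $B$-vector space of $\Q$-dimension at most $g<2g$, which must be zero.

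By Serre and Tate \cite[\S2]{SeTa}, $A$ then acquires good reduction $\tilde A/\F_v$ over a finite totally ramified extension of $K_v$. We have $B\subset\End_{\F_v}(\tilde A)\otimes\Q$ and, for each prime $p$ with $v\nmid p$, a $B$-linear identification $V_p=V_p(\tilde A)$ under which:
\begin{itemize}
\item a Frobenius element $\varphi_v\in G_K$, chosen independently of $p$, acts as the Frobenius endomorphism $\pi$ of $\tilde A$;
\item $I_v$ acts through a finite group of automorphisms of $\tilde A\times\bar\F_v$.
\end{itemize}

\begin{lema}\label{trace}
Let $v\nmid p$, and let $\sigma=\varphi_v$ or $\sigma\in I_v$. Then $\Tr r_p(\sigma)\in F$. Moreover, $\Tr r_p(\varphi_v)=\pi+\#\F_v\cdot\pi^{-1}$ does not depend on $p$.
\end{lema}

{\em Proof.} The element $\sigma$ acts as a unit $u$ of $\Lambda=\End_{\bar\F_v}(\tilde A)\otimes\Q$, and $\chi_p(\sigma)$ is the rational number $\#\F_v$ or $1$. By \eqref{det} and Cayley--Hamilton,
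$$
\Tr r_p(\sigma)=u+\chi_p(\sigma)\,u^{-1}
$$
as operators on $V_p$. This is an equality in $\Lambda\otimes\Q_p$, which acts faithfully on $V_p$ \cite[\S19, Theorem 3]{Mu}. The left side lies in $E\otimes\Q_p$ and the right side in $\Lambda$, so both lie in $E$. The right side commutes with $B$ because $\sigma\in G_K$, so it lies in the centre $F$. $\Box$

\medskip

Now let $\ell$ be a prime which is not inert in $K$, and fix $v\mid\ell$. Then $\F_v=\F_\ell$, and we put
$$
a_\ell=\pi+\ell\pi^{-1}\in F.
$$
By Weil's theorem \cite[\S21]{Mu}, the eigenvalues of $\pi$ are algebraic integers all of whose complex absolute values equal $\sqrt\ell$. Hence $a_\ell\in R_F$ and all its conjugates lie in $[-2\sqrt\ell,2\sqrt\ell]$.

\begin{lema}\label{split}
If $a_\ell^2\neq4\ell$, then no prime $\wp\mid\gD$ splits in $F(\sqrt{a_\ell^2-4\ell})$.
\end{lema}

{\em Proof.} As $a_\ell^2-4\ell$ is totally negative, $M=F[\pi]\simeq F(\sqrt{a_\ell^2-4\ell})$ is a field of degree $g$, and it commutes with $B$. Let $\wp\mid p$ be a prime of $F$ which splits in $M$. Let $W$ be $V_p(\tilde A)$ if $p\ne\ell$, and the covariant rational Dieudonn\'e module of $\tilde A/\F_\ell$ if $p=\ell$. In both cases $W$ is a $\Q_p$-vector space of dimension $2g$ on which the $\F_\ell$-endomorphisms of $\tilde A$ act with rational characteristic polynomials (\cite[\S19, Theorem 4]{Mu}, \cite[Ch.\,V]{De}).

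The characteristic polynomial of a generator of $M$ is thus the square of its minimal polynomial, so $W$ is free of rank $2$ over $M\otimes\Q_p$. A prime of $M$ above $\wp$ has completion $F_\wp$, and it cuts out of $W$ a $B_\wp$-module of dimension $2$ over $F_\wp$. Hence $B_\wp$ is not a division algebra, that is, $\wp\nmid\gD$. $\Box$

\section{The case of a prime $\gN\mid\gD$ inert in $E$}\label{char}

Throughout this section $\gN$ is a prime of $F$ with $\gN\mid\gD$ and $\gN\nmid2m$, and $N$ is the rational prime below it. Being contained in the division algebra $B_\gN$, the algebra $E_\gN=E\otimes_FF_\gN$ is a field, and it is unramified over $F_\gN$. Let $k$ be its residue field. We write $x\mapsto\bar x$ both for the non-trivial automorphism of $E_\gN/F_\gN$ and for the automorphism it induces on $k$.

Let $r_\gN$ be the two-dimensional representation of $\GQ$ over $E_\gN$ on the $\gN$-component $V_\gN$ of $V_N$. Let $\chi:\GQ\to\F_N^*\subset k^*$ be the reduction of $\chi_N$.

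\begin{lema}\label{matrix}
The representation $r_\gN$ has an integral model whose reduction is
$$
\begin{pmatrix}\alpha&0\\ *&\psi\bar\alpha\end{pmatrix}
$$
for a continuous character $\alpha:\GQ\to k^*$. In particular $\chi=\psi\alpha\bar\alpha$, and $\Tr r_\gN$ reduces to $\alpha+\chi\alpha^{-1}$.
\end{lema}

{\em Proof.} Since $B_\gN$ is a division algebra, $j^2$ is not a norm from the unramified extension $E_\gN$, so it has odd valuation. After scaling $j$ by an element of $F_\gN^*$, which preserves \eqref{sign}, we may suppose that $j^2=\varpi$ is a uniformizer.

Take any non-zero $e\in V_\gN$. As $V_\gN$ is a line over $B_\gN$, the vectors $e,je$ form a basis over $E_\gN$. If $\sigma(e)=xe+y\,je$, then \eqref{sign} gives $\sigma(je)=\psi(\sigma)\,j\sigma(e)=\psi(\sigma)(\varpi\bar y\,e+\bar x\,je)$. Therefore
$$
r_\gN(\sigma)=\begin{pmatrix}x&\psi(\sigma)\varpi\bar y\\ y&\psi(\sigma)\bar x\end{pmatrix},
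\qquad \chi_N(\sigma)=\psi(\sigma)(x\bar x-\varpi y\bar y).
$$
When non-zero, $x\bar x$ has even valuation and $\varpi y\bar y$ has odd valuation. Their difference is a unit, so $x$ is a unit and $y$ is integral. Set $\alpha(\sigma)=x\bmod\varpi$. $\Box$

\medskip

Put
$$
\theta=\alpha^2\chi^{-1}:\GQ\longrightarrow k^*,
$$
and let $I_q\subset\GQ$ be an inertia group at the prime $q$. The character $\alpha$ has order prime to $N$, so it is tamely ramified at $N$. Frobenius acts on tame inertia by raising to the $N$-th power, whence $\alpha(\tau)^N=\alpha(\tau)$ for $\tau\in I_N$. Thus $\bar\alpha=\alpha$ on $I_N$, and Lemma \ref{matrix} gives
\begin{equation}\label{atN}
\alpha(I_N)\subset\F_N^*,\qquad \theta=\psi\ \text{ on } I_N.
\end{equation}

\begin{cor}\label{N}
We have $N\equiv3\bmod 4$; that is, Theorem \ref{main} {\rm (ii)} holds.
\end{cor}

{\em Proof.} The prime $N$ is odd and $\chi(I_N)=\F_N^*$. By \eqref{atN}, $\chi=\psi\alpha^2$ on $I_N$, so every element of $\F_N^*$ is a square up to sign. Hence $-1$ is not a square. $\Box$

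\begin{prop}\label{twelve}
If $F$ contains $\Q(\zeta_n+\zeta_n^{-1})$ only for $n=1,2,3,4,6$, then $\theta^{12}=1$.
\end{prop}

{\em Proof.} Let $q\neq N$ and $\tau\in I_q$. Then $\tau^2\in I_v$ for a place $v\mid q$ of $K$, so $r_\gN(\tau^2)$ has finite order $n$ and determinant $1$. Its eigenvalues are two mutually inverse roots of unity of order $n$, and their sum lies in $F$ by Lemma \ref{trace}. Hence $n\mid 12$ and $\theta(\tau)^{12}=\alpha(\tau^2)^{12}=1$.

By \eqref{atN}, $\theta^{12}$ is trivial on $I_N$ as well. It therefore cuts out a number field unramified at every prime, and this field is $\Q$ by Minkowski's theorem. $\Box$

\section{Proof of the main result}\label{last}

{\em Proof of Theorem \ref{main}.} Only (iii) remains. Let $v\mid\ell$ and $a=a_\ell$ be as in Section \ref{QM}. If $a=0$, the second alternative holds by Lemma \ref{split}.

Suppose that $a\ne0$. By the hypothesis on square roots, none of the six elements \eqref{six} is then zero. Let $\gN$ be a prime dividing $\gD/(\gD,2m)$, so that Section \ref{char} applies. We show that $\gN\in\mathcal N_\ell$, and for this we may assume $N\neq\ell$.

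Put $z=\theta(\varphi_v)$ and $t=z+z^{-1}$. By Lemmas \ref{trace} and \ref{matrix}, the following holds in $k$:
$$
a^2=\bigl(\alpha(\varphi_v)+\ell\,\alpha(\varphi_v)^{-1}\bigr)^2=\ell\,(t+2).
$$
Proposition \ref{twelve} gives $z^{12}=1$, so
$$
t\,(t^2-1)(t^2-4)(t^2-3)=(z-z^{-1})(z^6-z^{-6})=0.
$$
If $t\in\{0,\pm1,\pm2\}$, then $\gN$ divides $a^2-s\ell$ for some $0\le s\le4$. If $t^2=3$, then $\gN$ divides $(a^2-2\ell)^2-3\ell^2=a^4-4a^2\ell+\ell^2$. In both cases $\gN\in\mathcal N_\ell$. $\Box$

\begin{remark}
The proofs of (ii) and (iii) apply to arbitrary orders $\cO$ and $R$. They also show that $N$ ramifies in $K$, since $\psi$ must be $-1$ at any $\tau\in I_N$ for which $\chi(\tau)$ is not a square. For an arbitrary $F$, Proposition \ref{twelve} holds with $12$ replaced by the least common multiple of the integers $n$ with $\zeta_n+\zeta_n^{-1}\in F$.
\end{remark}

\begin{remark}
Let us weaken the hypothesis on square roots in (iii) to $\sqrt\ell\notin F$. Note that $\sqrt3=\zeta_{12}+\zeta_{12}^{-1}\notin F$. The proof then shows that either the first alternative holds, or $a_\ell^2=s\ell$ with $s\in\{0,2,3\}$. In the latter case, by Lemma \ref{split}, no prime of $\gD$ splits in $F(\sqrt{-\ell})$, $F(\sqrt{-1})$ or $F(\sqrt{-3})$, respectively. For such $\ell$ this recovers the variant \cite[Theorem 4.1]{Ro}. We make no claim about that variant when $\sqrt\ell\in F$, a case which Theorem \ref{main} excludes.
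\end{remark}

\end{document}
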